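\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dif}{\,\mathrm{d}}

\title{The $L_p$-norm of the $L_2$-projector onto Kernel Spaces:\\ Sharp Dependence on the Mesh Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact order of growth of the $L_p$ norm of the least squares projector onto a kernel space. On a compact manifold of dimension $d\ge2$, its supremum over all sets of centers with mesh ratio at most $\rho$ is comparable to $\rho^{d|1/2-1/p|}$, for every $1\le p\le\infty$ and for elliptic kernels of every real order greater than $d$. In particular, the kernel analogue of de Boor's conjecture fails for every $p\ne2$. For Green's functions of differential operators, the mesh ratio can be replaced by a local quantity that stays bounded on suitably graded sets.
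\end{abstract}

\section{Introduction}

This article determines how the stability of least squares approximation by kernels depends on the distribution of the centers. Let $\kappa$ be a kernel on a compact $d$-dimensional Riemannian manifold $\M$, let $\Xi\subset\M$ be finite, and let $T_\Xi$ be the $L_2$-orthogonal projector onto
\[
S(\kappa,\Xi):=\operatorname{span}\{\kappa(\cdot,\xi):\xi\in\Xi\}.
\]
Its norm $\|T_\Xi\|_p$ on $L_p$ measures how far $T_\Xi f$ can be from a best $L_p$ approximant.

Hangelbroek, Narcowich, Sun and Ward \cite{HNSW} proved, for the Sobolev kernels $\kappa_{m,\M}$ of \cite{HNW}, that $\|T_\Xi\|_p$ is bounded in terms of the mesh ratio $\rho$ of $\Xi$. Hangelbroek, Narcowich and Ward \cite[Theorem 5.8]{HNW2} extended this to polyharmonic kernels, including the surface splines on spheres and on $SO(3)$. Neither theorem specifies the dependence on $\rho$. Both rest on estimates for the Lagrange basis, and these already contain a power of $\rho$ that increases with the order of the kernel.

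For univariate splines the corresponding problem was settled in three stages. Douglas, Dupont and Wahlbin \cite{DDW} gave a bound in terms of the mesh ratio, de Boor \cite{dB} allowed a limited number of knots to coalesce, and Shadrin \cite{Sh} proved de Boor's conjecture that no condition on the knots is needed. The theorems of \cite{HNSW,HNW2} correspond to the first stage. We show that the second stage carries over to kernels, and that for $d\ge2$ the third does not. More precisely, for $d\ge2$,
\begin{equation}\label{law}
c\,t^{d|\frac12-\frac1p|}\le\sup_{\rho(\Xi)\le t}\|T_\Xi\|_p\le C\,t^{d|\frac12-\frac1p|},
\qquad t\ge2,\quad 1\le p\le\infty,
\end{equation}
where $c,C>0$ depend only on $\M$ and $\kappa$. The exponent is independent of the smoothness of the kernel. The lower bound is attained at every density, by adding a fixed number of nearly collinear points to a uniform set.

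The estimate holds for the Green's function of any real, symmetric, invertible elliptic pseudodifferential operator of order $\beta>d$. It also holds for the spherical basis functions $G_\beta+G_\beta*\psi$ with nonvanishing Fourier coefficients, for which boundedness at fixed $\rho$ is part of the second conjecture in \cite{HNSW} (its consequence [D]). For sufficiently dense centers it holds for the kernels of \cite{HNW2} as well. When the operator is differential, as it is for $\kappa_{m,\M}$, we go on to dispense with quasi-uniformity: only a local mesh ratio matters, provided the density varies slowly. This proviso cannot be dropped.

For finite elements, a counterexample to mesh-independent $L_\infty$ bounds is due to Oswald \cite{Os}, and stability on graded meshes is studied in \cite{CrT,DST}. Slowly varying local densities appear in kernel approximation in \cite{DR,Ha}.

Our proofs use no basis of $S(\kappa,\Xi)$. They work with its orthogonal complement, which is the image, under the operator that $\kappa$ inverts, of the functions vanishing on $\Xi$. That class of functions is preserved by multiplication with smooth functions. We can therefore borrow two familiar devices: iterated commutators, as in \cite{Be,Ja}, and conjugation by a weight, as in \cite{CoT}. As in \cite{HNW}, the small parameter comes from a zeros lemma.

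Section~\ref{prep} fixes notation and lists the results we quote. Sections~\ref{upper} and~\ref{lower} contain the upper and lower estimates. Section~\ref{Main} assembles the main theorems and applies them to spherical basis functions and surface splines. Section~\ref{concl} mentions remaining questions, and the Appendix proves two auxiliary statements.

\section{Background and Notation}\label{prep}

Throughout, $\M$ is a smooth, compact, connected Riemannian manifold without boundary, and $H^t=W_2^t(\M)$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\M$ and $\kappa$. In particular, they do not depend on $\Xi$ or $p$.

\subsection{Kernels}

Let $A$ be a real, symmetric, elliptic pseudodifferential operator of order $\beta>d$ (with symbol in $S^\beta_{1,0}$) whose null space is trivial. Then $A^{-1}$ is a pseudodifferential operator of order $-\beta$, and it has a continuous integral kernel $\kappa$. We call $\kappa$ an \emph{elliptic kernel}, and a \emph{differential kernel} if $A$ is a differential operator. The kernels $\kappa_{m,\M}$, $m>d/2$, are differential, with $A=\sum_{j=0}^m(\nabla^j)^*\nabla^j$ and $\beta=2m$.

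We use the following standard properties of a pseudodifferential operator of order $t$; see \cite[Chapters 7 and 13]{Ta}.
\begin{itemize}
\item For all real $s$ it maps $H^{s+t}$ to $H^s$ and $C_*^{s+t}$ to $C_*^s$. Here $C_*^s=B^s_{\infty,\infty}$, which is the H\"older space $C^s$ when $0<s<1$.
\item Its commutator with a smooth function has order $t-1$.
\item If $t>0$, its kernel is bounded off the diagonal by $C\dist(x,y)^{-d-t}$.
\end{itemize}

On $\Sph^d$, $d\ge2$, let $G_\beta$ be the Green's function of $L^\beta:=((d-1)^2/4-\Delta)^{\beta/2}$, $\beta>d$. It is an elliptic kernel by \cite{Se}. A \emph{perturbed kernel} is one of the form $\phi_\beta=G_\beta+G_\beta*\psi$, where $\psi\in L_1$ is real and zonal and no Fourier coefficient of $\phi_\beta$ vanishes; compare \cite{MNPW}. The operator $Uf:=f+\psi*f$ then has nonzero eigenvalues tending to $1$, so it is invertible on $L_2$, and we put $A:=U^{-1}L^\beta$.

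From now on, $\kappa$ is either elliptic or perturbed. In both cases $A\colon H^\beta\to L_2$ is an isomorphism, and $\langle\kappa(\cdot,\xi),Au\rangle=u(\xi)$ for $u\in H^\beta$. Consequently
\begin{equation}\label{perp}
S(\kappa,\Xi)^\perp=AZ_\Xi,\qquad Z_\Xi:=\{u\in H^\beta:u|_\Xi=0\}.
\end{equation}
Since $T_\Xi$ is symmetric, $\|T_\Xi\|_p=\|T_\Xi\|_{p'}$ when $1/p+1/p'=1$.

\subsection{Manifolds and centers}

Balls $B(x,r)$ are open, and have volume comparable to $r^d$ for $r\le\diam\M$. Fix $0<r_0\le1$ so small that normal coordinates on any ball of radius $4r_0$ exist and distort distances by a factor of at most $2$. Fix a smooth embedding $F=(F_1,\dots,F_D)\colon\M\to\R^D$, so that $|F(x)-F(y)|$ is comparable to $\dist(x,y)$. Finally, fix a smooth function $\chi$ on $\R^d$, supported in the open unit ball and equal to $1$ for $|y|\le1/2$.

Sets of centers are finite and have at least two points. The mesh norm, separation radius and mesh ratio are
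\[
h:=\max_{x\in\M}\dist(x,\Xi),\qquad q:=\tfrac12\min_{\xi,\zeta\in\Xi,\ \xi\ne\zeta}\dist(\xi,\zeta),\qquad\rho:=h/q\ge1.
\]
We also need local versions. Put $k:=\lceil\beta-d\rceil\ge1$, and for $0\le\epsilon<1$ define
\begin{align*}
q_k(x)&:=\max\{r\le r_0:\#(\Xi\cap B(x,r))\le k\},\\
h_\epsilon(x)&:=\max_{y\in\M}\bigl(\dist(y,\Xi)-\epsilon\dist(x,y)\bigr),\\
\rho_\epsilon&:=1+\sup_{x\in\M}h_\epsilon(x)/q_k(x).
\end{align*}
Thus $h_\epsilon$ is the least $\epsilon$-Lipschitz majorant of $\dist(\cdot,\Xi)$; it is positive, and $h_0\equiv h$. Since $q_k(x)\ge\min(q,r_0)\ge cq$,
\begin{equation}\label{ratios}
\rho_\epsilon\le\rho_0\le C\rho .
\end{equation}
The ratio $\rho_0$ is the counterpart of de Boor's: it stays bounded when well separated groups of at most $k$ centers coalesce. For $\epsilon>0$, the ratio $\rho_\epsilon$ can also stay bounded under local refinement of unlimited depth.

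\subsection{Zeros and bumps}

The zeros lemma of \cite{NWW}, applied in a finite atlas (see also \cite{FW}), states that $\|u\|_2\le Ch^\beta\|u\|_{H^\beta}$ for $u\in Z_\Xi$ and small $h$. When $h$ is bounded below this inequality is trivial, so it holds for all $\Xi$. By interpolation and the Gagliardo--Nirenberg inequality, every $u\in Z_\Xi$ satisfies
\begin{align}
\|u\|_{H^{\beta-j}}&\le Ch^j\|u\|_{H^\beta}&&(0\le j\le\beta),\label{zeros}\\
\|\nabla u\|_\infty&\le Ch^{\beta-d/2-1}\|u\|_{H^\beta}&&(\text{if }\beta>d/2+1).\label{zerosgrad}
\end{align}
For integer $\beta$ we also use the version for balls \cite[Section 3]{HNW}. There is $\Gamma\ge1$ such that, if $r\le r_0$ and $\dist(\cdot,\Xi)\le r/\Gamma$ on $B(z,r)$, then
\begin{equation}\label{zerosball}
\|\nabla^ju\|_{L_2(B(z,r))}\le Cr^{\beta-j}\|u\|_{W_2^\beta(B(z,r))},\qquad u\in Z_\Xi,\quad0\le j<\beta .
\end{equation}

For $0<r\le\diam\M$, define the norm
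\[
\|f\|_{[r]}:=\sup_{x\in\M}r^{-d/2}\|f\|_{L_2(B(x,r))}.
\]
It satisfies $c\|f\|_2\le\|f\|_{[r]}\le C\|f\|_\infty$. The next lemma, proved in the Appendix, transfers estimates from $G_\beta$ to $\phi_\beta$.

\begin{lemma}\label{zonal}
On $\Sph^d$, convolution with a zonal function $\psi$ has norm at most $\|\psi\|_1$ with respect to each of the norms $\|\cdot\|_p$ and $\|\cdot\|_{[r]}$. For a perturbed kernel, $U$ and $U^{-1}$ are bounded in these norms, uniformly in $p$ and $r$.
\end{lemma}

For $0<r\le r_0$, an \emph{$r$-bump} at $z$ is a smooth function $\varphi$ supported in $B(z,r)$, with $|\nabla^j\varphi|\le r^{-j}$ for $0\le j\le\lceil\beta\rceil+d$.

\begin{lemma}\label{bump}
Every $r$-bump satisfies $\|A\varphi\|_p\le Cr^{d/p-\beta}$ for $1\le p\le\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{zonal} we may take $\kappa$ elliptic. Interpolation gives $\|\varphi\|_{H^t}\le Cr^{d/2-t}$ for $0\le t\le\beta+d$. Hence $\|A\varphi\|_\infty\le C\|A\varphi\|_2^{1/2}\|A\varphi\|_{H^d}^{1/2}\le Cr^{-\beta}$. Outside $B(z,2r)$, the kernel bound gives $|A\varphi|\le Cr^d\dist(\cdot,z)^{-d-\beta}$. Thus $\|A\varphi\|_1\le Cr^{d-\beta}$, and H\"older's inequality gives the other cases.
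\end{proof}

\section{Upper Bounds}\label{upper}

We show that $T_\Xi$ is always stable on $L_2$ averages at scale $h$. The separation of the centers enters only afterwards, when averages are converted to point values.

\subsection{Localization of the projector}

\begin{proposition}\label{local}
For every $\Xi$ and every $f\in L_2$, we have $\|T_\Xi f\|_{[h]}\le C\|f\|_{[h]}$.
\end{proposition}
\begin{proof}
Suppose first that $\kappa$ is elliptic, and write $T=T_\Xi$. We use complex scalars and regard $Z_\Xi$ as a Hilbert space with the norm of $H^\beta$. Let $\Phi$ be one of $F_1,\dots,F_D$, acting by multiplication, and write $\ad_\Phi X=\Phi X-X\Phi$. For real $t$ put
\[
A_t:=e^{it\Phi}Ae^{-it\Phi}\colon Z_\Xi\to L_2 .
\]
This family is smooth in operator norm. Since $e^{-it\Phi}$ is an automorphism of $Z_\Xi$, the operator $A_t$ is bounded below, and by \eqref{perp} its range is $e^{it\Phi}S(\kappa,\Xi)^\perp$. Writing the orthogonal projector onto this range in two ways gives
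\begin{equation}\label{conj}
e^{it\Phi}(I-T)e^{-it\Phi}=A_t(A_t^*A_t)^{-1}A_t^* .
\end{equation}
The $j$th derivative of $A_t$ at $0$ is $i^j\ad_\Phi^jA$, an operator of order $\beta-j$. By \eqref{zeros}, its norm from $Z_\Xi$ to $L_2$ is at most $Ch^j$ for $0\le j\le d$. Also $\|(A_0^*A_0)^{-1}\|\le C$. The $j$th derivative at $0$ of the right side of \eqref{conj} is a sum of products of $(A_0^*A_0)^{-1}$ and of derivatives of $A_t$ and $A_t^*$ whose orders add up to $j$. Therefore
\[
\|\ad_\Phi^jT\|_2\le Ch^j,\qquad0\le j\le d .
\]

Let $g\in L_2$ vanish outside $B(x,h)$. The identity
\[
(\Phi-\Phi(x))^d\,T=\sum_{j=0}^d\binom dj(\ad_\Phi^jT)(\Phi-\Phi(x))^{d-j}
\]
gives $\|(\Phi-\Phi(x))^dTg\|_2\le Ch^d\|g\|_2$. Summing over the choices of $\Phi$, we obtain $\|wTg\|_2\le C\|g\|_2$ for $w:=(1+\dist(x,\cdot)/h)^d$. Since $B(x,2^lh)$ is covered by $C2^{ld}$ balls of radius $h$,
\[
\|f/w\|_2^2\le C\sum_{l\ge0}2^{-2ld}\,2^{ld}h^d\|f\|_{[h]}^2\le Ch^d\|f\|_{[h]}^2 .
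\]
Hence $|\langle Tf,g\rangle|\le\|f/w\|_2\|wTg\|_2\le Ch^{d/2}\|f\|_{[h]}\|g\|_2$. Taking the supremum over $g$ and $x$ proves the elliptic case.

Now let $\kappa=\phi_\beta$. Let $T$ be the projector onto $S(G_\beta,\Xi)$ and $C_0$ the constant just obtained for it. We have $T_\Xi f=Us$ with $s\in S(G_\beta,\Xi)$, and the orthogonality relations read $TU^2s=TUf$. Write $2\psi+\psi*\psi=\psi'+\psi''$, where both terms are zonal, $\|\psi'\|_1\le1/(2C_0)$ and $\psi''$ is bounded. Then
\[
s=TUf-T(\psi'*s)-T(\psi''*s),
\]
so Lemma~\ref{zonal} gives $\|s\|_{[h]}\le C\|f\|_{[h]}+\frac12\|s\|_{[h]}+C\|s\|_2$. Moreover $\|s\|_2\le C\|Us\|_2\le C\|f\|_2\le C\|f\|_{[h]}$. It follows that $\|Us\|_{[h]}\le C\|s\|_{[h]}\le C\|f\|_{[h]}$.
\end{proof}

\subsection{A Nikolskii inequality}

Coalescing centers are handled by Kergin interpolation.

\begin{lemma}\label{kergin}
Let $r\le q_k(z)$, and let $\varphi$ be smooth and supported in $B(z,r/2)$. There are an $r$-bump $\tilde\varphi$ at $z$ and a number $0\le b\le C\max_{j<k}r^j\|\nabla^j\varphi\|_\infty$ such that $\varphi=b\tilde\varphi$ on $\Xi$.
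\end{lemma}
\begin{proof}
Use normal coordinates at $z$. Let $\xi_0,\dots,\xi_l$, $l<k$, be the centers in $B(z,r)$; if there are none, take $b=0$. The Kergin polynomial \cite{Ke,Mi},
\[
P(y)=\sum_{j=0}^l\int_{\Sigma_j}D^j\varphi(t_0\xi_0+\dots+t_j\xi_j)(y-\xi_0,\dots,y-\xi_{j-1})\dif t,
\]
interpolates $\varphi$ at these points. Here $\Sigma_j$ is the standard simplex, with mass $1/j!$. The formula bounds $P$ on $B(0,r)$ by $C\max_{j<k}r^j\|\nabla^j\varphi\|_\infty$. By equivalence of norms on polynomials of degree less than $k$, the same bound holds for each $r^i|D^iP|$. Take $b\tilde\varphi(y)=\chi(y/r)P(y)$.
\end{proof}

The next proof passes through a Bernstein inequality. For separated centers on spheres, inequalities of that kind are in \cite{MNPW}.

\begin{proposition}\label{nik}
If $0<r\le\inf_xq_k(x)$, then $\|s\|_\infty\le C\|s\|_{[r]}$ for all $s\in S(\kappa,\Xi)$.
\end{proposition}
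\begin{proof}
By Lemma~\ref{zonal} we may take $\kappa$ elliptic. Then $\mu:=As$ is a combination of point masses on $\Xi$, and $\mu(\varphi)=\langle s,A\varphi\rangle$. Put $\gamma:=(\beta-d-k+1)/2\in(0,1/2]$, and let $\varphi$ be a $\lambda$-bump. If $\lambda\ge r/2$, Lemma~\ref{bump} gives $|\mu(\varphi)|\le C\lambda^{d-\beta}\|s\|_\infty$. If $\lambda<r/2$, we apply Lemma~\ref{kergin} first and obtain
\[
|\mu(\varphi)|\le C(r/\lambda)^{k-1}r^{d-\beta}\|s\|_\infty=C\lambda^{d-\beta}(\lambda/r)^{2\gamma}\|s\|_\infty .
\]
In both cases,
\begin{equation}\label{test}
\lambda^{-d}|\mu(\varphi)|\le C\lambda^{\gamma-\beta}r^{-\gamma}\|s\|_\infty .
\end{equation}

Let $\vartheta$ be a member of a fixed partition of unity subordinate to a finite atlas. In its chart, the $l$th Littlewood--Paley block of $\vartheta\mu$ at a point $x$ equals $\lambda^{-d}\mu\bigl(\vartheta\,\eta((x-\cdot)/\lambda)\bigr)$, where $\lambda=2^{-l}$ and $\eta$ is one of two fixed Schwartz functions. A partition of unity at scale $c\lambda$ expresses this test function as a combination of $c\lambda$-bumps whose coefficients have $\ell_1$ norm at most $C$. So \eqref{test} gives $\|\mu\|_{C_*^{\gamma-\beta}}\le Cr^{-\gamma}\|s\|_\infty$. Applying $A^{-1}$, we find
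\[
|s(x)-s(y)|\le C\bigl(\dist(x,y)/r\bigr)^\gamma\|s\|_\infty .
\]
Thus $|s|\ge\frac12\|s\|_\infty$ on a ball of radius $cr$ about a maximum point of $|s|$, and the result follows.
\end{proof}

\subsection{Graded centers}

For differential kernels, both propositions have pointwise versions.

\begin{proposition}\label{graded}
Let $\kappa$ be a differential kernel. There is $\epsilon\in(0,1)$, depending only on $\M$ and $\kappa$, such that for all $\Xi$, $x\in\M$ and $f\in L_\infty$,
\[
|T_\Xi f(x)|\le C\Bigl(1+\frac{h_\epsilon(x)}{q_k(x)}\Bigr)^{d/2}\|f\|_\infty .
\]
\end{proposition}
\begin{proof}
Fix $x$ and write $T=T_\Xi$, $\bar h=h_\epsilon(x)$. The first two steps show that, for a suitable $\epsilon$,
\begin{equation}\label{avg}
\|Tf\|_{L_2(B(x,\bar h))}\le C\bar h^{d/2}\|f\|_\infty .
\end{equation}
Once $\epsilon$ is fixed, the case $\bar h>\epsilon$ follows from $\|T\|_2=1$, so assume $\bar h\le\epsilon$. Until $\epsilon$ is chosen, constants are independent of it.

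\medskip\noindent{\bf Step 1, a weighted zeros lemma.}
Put $\ell:=\bar h+\epsilon\dist(x,\cdot)$, so that $\dist(\cdot,\Xi)\le\ell\le\epsilon(1+\diam\M)$. Take $\epsilon\le1/(4\Gamma)$ so small that $2\Gamma\epsilon(1+\diam\M)\le r_0$. On $B_z:=B(z,2\Gamma\ell(z))$ we have $\frac12\ell(z)\le\ell\le\frac32\ell(z)$. Hence \eqref{zerosball} applies and gives
\[
\|\ell^{j-\beta}\nabla^jv\|_{L_2(B_z)}^2\le C\|v\|_{W_2^\beta(B_z)}^2,\qquad v\in Z_\Xi,\quad0\le j<\beta .
\]
Integrate against $\ell(z)^{-d}\dif z$. For each $y$, the set $\{z:y\in B_z\}$ lies between $B(y,\Gamma\ell(y))$ and $B(y,4\Gamma\ell(y))$, and $\ell$ is comparable to $\ell(y)$ on it. Fubini's theorem therefore yields
\begin{equation}\label{hardy}
\|\ell^{j-\beta}\nabla^jv\|_2\le C\|v\|_{H^\beta}\le C\|Av\|_2 .
\end{equation}

\medskip\noindent{\bf Step 2, conjugation.}
Let $\delta:=\bar h/\epsilon\le1$ and $w:=(1+|F-F(x)|^2/\delta^2)^{d/2}$. The function $\epsilon/\ell=(\delta+\dist(x,\cdot))^{-1}$ is bounded below, and the chain rule gives $|\nabla^jw^{\pm1}|\le C(\epsilon/\ell)^jw^{\pm1}$ for $j\le\beta$. By Leibniz' rule and \eqref{hardy}, the operators $E_\pm:=w^{\pm1}Aw^{\mp1}-A$ satisfy
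\[
\|E_\pm v\|_2\le C\sum_{j<\beta}\|(\epsilon/\ell)^{\beta-j}\nabla^jv\|_2\le C\epsilon\|Av\|_2,\qquad v\in Z_\Xi .
\]
Fix $\epsilon$ so that the last factor $C\epsilon$ is at most $1/4$.

Given $g\in L_2$, write $g-Tg=Au$ with $u\in Z_\Xi$, and put $v=wu$. Since $w^2u\in Z_\Xi$, \eqref{perp} gives $\langle Au,A(w^2u)\rangle=\langle g,A(w^2u)\rangle$, that is,
\[
\langle(A+E_+)v,(A+E_-)v\rangle=\langle wg,(A+E_-)v\rangle .
\]
Hence $\frac7{16}\|Av\|_2\le\frac54\|wg\|_2$. As $\|wAu\|_2\le\frac54\|Av\|_2$, it follows that $\|wTg\|_2\le5\|wg\|_2$. By duality,
\[
\|w^{-1}Tf\|_2\le5\|w^{-1}f\|_2\le C\delta^{d/2}\|f\|_\infty .
\]
This proves \eqref{avg}, because $w\le C$ on $B(x,\bar h)$.

\medskip\noindent{\bf Step 3, the point value.}
Let $r:=\min(\bar h,q_k(x))$. Use normal coordinates at $x$, dilated so that $B(x,r)$ becomes the unit ball $B_1$. Then $Tf$ becomes a function $s$, and $r^\beta A$ becomes a differential operator $A'$. The operators $A'$ that arise are uniformly elliptic, with coefficients in a bounded subset of $C^\infty$. The distribution $A's$ is a combination of point masses at the centers in $B_1$. For $\varphi\in C_c^\infty(B_{1/2})$, we may replace $\varphi$ by the function $b\tilde\varphi$ of Lemma~\ref{kergin} and integrate by parts, to get
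\[
|(A's)(\varphi)|\le C\|s\|_{L_2(B_1)}\|\varphi\|_{C^{k-1}} .
\]
Take $\nu=2d$, with conjugate exponent $\nu'>1$. Since $k=\beta-d$, the space $W^{\beta-1}_{\nu'}$ embeds in $C^{k-1}$. The embedding $W^1_\nu\subset L_\infty$ and the interior elliptic estimate now give
\[
|s(0)|\le C\|s\|_{W^1_\nu(B_{1/4})}\le C\bigl(\|A's\|_{W_\nu^{1-\beta}(B_{1/2})}+\|s\|_{L_2(B_{1/2})}\bigr)\le C\|s\|_{L_2(B_1)} .
\]
Undoing the dilation and using \eqref{avg}, we obtain $|Tf(x)|\le C(\bar h/r)^{d/2}\|f\|_\infty$.
\end{proof}

\section{Lower Bounds}\label{lower}

In this section $d\ge2$, and
\[
\sigma:=\beta-d/2>1,\qquad n:=\lfloor\sigma\rfloor+1 .
\]
The idea is as follows. An $n$th difference of the kernel along a line, with step $a$, has its $L_2$ mass concentrated at scale $a$. Moving the last center slightly off the line adds a multiple of a transversal derivative of the kernel, which is spread over a much larger scale. We choose the displacement so that the two parts have comparable $L_2$ norms. The projector then transfers a fixed fraction of $L_2$ mass between the two scales.

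\begin{lemma}\label{rankone}
Let $\Xi=\Xi'\cup\{\zeta\}$ and $0<a\le R\le r_0$. Suppose that $Z_{\Xi'}$ contains an $R$-bump $u$ and an $a$-bump $v$, and that for some $K>0$,
\[
u(\zeta)v(\zeta)\ge K^{-1}(a/R)^\sigma,\qquad|g(\zeta)|\le Ka^\sigma\|Ag\|_2\quad\text{for all }g\in Z_{\Xi'} .
\]
Then
\begin{equation}\label{pair}
\langle T_\Xi Au,Av\rangle\ge K^{-3}(aR)^{-\sigma},
\end{equation}
and $\|T_\Xi\|_p\ge cK^{-3}(R/a)^{d|1/2-1/p|}$ for $1\le p\le\infty$.
\end{lemma}
\begin{proof}
Let $e:=(I-T_{\Xi'})\kappa(\cdot,\zeta)$. By \eqref{perp}, $e\in AZ_{\Xi'}$, and $\langle e,Ag\rangle=g(\zeta)$ for $g\in Z_{\Xi'}$. Hence $0<\|e\|_2\le Ka^\sigma$. Now $T_\Xi f=T_{\Xi'}f+\langle f,e\rangle e/\|e\|_2^2$ and $T_{\Xi'}Au=0$, so
\[
\langle T_\Xi Au,Av\rangle=u(\zeta)v(\zeta)/\|e\|_2^2 .
\]
This gives \eqref{pair}. By Lemma~\ref{bump},
\[
\|Au\|_p\|Av\|_{p'}\le CR^{d/p-\beta}a^{d/p'-\beta}=C(aR)^{-\sigma}(a/R)^{d(1/2-1/p)} .
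\]
The norm estimate follows for $p\ge2$, and by duality for $p<2$.
\end{proof}

\begin{lemma}\label{line}
Let $0<na\le r_0/2$. If $g\in H^\beta$ vanishes at the points $jae_1$, $0\le j<n$, of a normal coordinate system, then $|g(nae_1)|\le Ca^\sigma\|g\|_{H^\beta}$.
\end{lemma}
\begin{proof}
The function $\tilde g(y):=\chi(y/r_0)g(y)$ has norm at most $C\|g\|_{H^\beta}$ in $H^\beta(\R^d)$, and $g(nae_1)$ is its $n$th forward difference at $0$ with step $ae_1$. By Fourier inversion and Cauchy--Schwarz,
\[
|g(nae_1)|^2\le C\|g\|_{H^\beta}^2\int_{\R^d}\min(1,a|\omega|)^{2n}|\omega|^{-2\beta}\dif\omega\le Ca^{2\sigma}\|g\|_{H^\beta}^2 .
\]
The integral converges because $0<\sigma<n$.
\end{proof}

\subsection{A single cluster}

\begin{proposition}\label{cluster}
Let $0<R\le r_0$, and let $\Xi_0$ be a maximal subset of $\M$ with mutual distances at least $R$. For each $0<a\le R/(2n+2)$, one can add $n$ points to $\Xi_0$ so that the resulting set $\Xi$ has $h\le R$, $q\ge a/4$ and
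\[
\|T_\Xi\|_p\ge c\,(R/a)^{d|1/2-1/p|},\qquad1\le p\le\infty .
\]
\end{proposition}
\begin{proof}
By maximality, $\Xi_0$ has mesh norm at most $R$. Take normal coordinates at a point of $\Xi_0$, and put
\[
\Xi':=\Xi_0\cup\{jae_1:1\le j<n\},\qquad\zeta:=nae_1+\tau e_2,\qquad\tau:=R(a/R)^\sigma\le a .
\]
Let $\Xi=\Xi'\cup\{\zeta\}$. The new points satisfy $|y|\le R/2$, and the origin is the only point of $\Xi_0$ with $|y|<R$. Thus distinct points of $\Xi$ are at distance at least $a/2$.

For a small constant $c$, the function $u(y):=c\chi(y/R)y_2/R$ is an $R$-bump. It vanishes on $\Xi'$, and $u(\zeta)=c(a/R)^\sigma$. Let $v$ be an $a$-bump supported in $B(\zeta,a/2)$ with $v(\zeta)\ge c$; it also vanishes on $\Xi'$. For $g\in Z_{\Xi'}$, Lemma~\ref{line} and \eqref{zerosgrad} give
\[
|g(\zeta)|\le|g(nae_1)|+C\tau\|\nabla g\|_\infty\le C(a^\sigma+\tau R^{\sigma-1})\|g\|_{H^\beta}\le Ca^\sigma\|Ag\|_2 .
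\]
So Lemma~\ref{rankone} applies, with $K$ depending only on $\M$ and $\kappa$.
\end{proof}

\subsection{Rapidly graded centers}

The cluster can also be placed at the bottom of a graded set.

\begin{proposition}\label{fast}
Let $N$ be an integer with $2\le N<\sigma$, and let $\sin\frac\pi{2N}<\epsilon<1$. There are sets $\Xi_a$, defined for small $a>0$, such that $\rho_\epsilon(\Xi_a)$ is bounded while $\|T_{\Xi_a}\|_p\to\infty$ as $a\to0$, for every $p\ne2$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on all choices except $a$. Choose $\eta\in(0,1)$ with $(1+\eta)(\sin\frac\pi{2N}+\eta)\le\epsilon$. Take normal coordinates at a point $o$, and choose $R\le r_0$ so that they distort distances in $B(o,R)$ by a factor of at most $1+\eta$.

The zero set $V$ of $Q(y):=\operatorname{Im}\bigl((y_1+iy_2)^N\bigr)$ consists of $N$ hyperplanes and contains the $y_1$-axis. For each $y$ there is $y'\in V$ with $|y'|\le|y|$ and $|y-y'|\le|y|\sin\frac\pi{2N}$. A polynomial vanishing on $V$ near $0$ is divisible by $N$ distinct linear forms. Hence there is a finite set $Y\subset V\cap\{|y|\le n-1\}$, containing $0,e_1,\dots,(n-1)e_1$, on which no nonzero polynomial of degree less than $N$ vanishes.

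Let $\Omega$ be a finite $\eta/2$-net in $V\cap\{|y|=1\}$, and let $X$ be a finite $\epsilon R$-net in $\M\setminus B(o,R)$. With $R_j:=(1+\eta/2)^{-j}R$, put
\[
\Xi':=X\cup aY\cup\bigcup_{j\ge1,\ R_j\ge(n+2)a}R_j\Omega,\qquad\zeta:=nae_1+\tau e_2,\qquad\tau:=a^{\sigma-N+1},
\]
and $\Xi_a:=\Xi'\cup\{\zeta\}$. Note that $\tau/a\to0$.

Each $y'\in V$ with $|y'|<R$ is within Euclidean distance $\eta|y'|+Ca$ of a center in $B(o,R)$. It follows that $\dist(y,\Xi_a)\le\epsilon\dist(o,y)+Ca$ for all $y\in\M$, and so $h_\epsilon(x)\le\epsilon\dist(o,x)+Ca$. Each center $\xi$ is at distance at least $c(a+\dist(o,\xi))$ from the others, so $q_k(x)\ge c(a+\dist(o,x))$. Thus $\rho_\epsilon(\Xi_a)\le C$.

The $R$-bump $u(y):=c\chi(y/R)Q(y/R)$ vanishes on $\Xi'$, and $u(\zeta)\ge ca^{N-1}\tau=ca^\sigma$ for small $a$. Choose $v$ as in the previous proof. Let $g\in Z_{\Xi'}$ with $\|Ag\|_2\le1$. Since $N<\sigma$, we have $\|g\|_{C^N}\le C$. The Taylor polynomial of $g$ of degree $N-1$ at $0$ is therefore $O(a^N)$ on $aY$. By the choice of $Y$ and scaling, its gradient is $O(a^{N-1})$ for $|y|\le(n+1)a$, and the same is then true of $\nabla g$. Lemma~\ref{line} gives $|g(\zeta)|\le C(a^\sigma+\tau a^{N-1})\le Ca^\sigma$. By Lemma~\ref{rankone}, $\|T_{\Xi_a}\|_p\ge ca^{-d|1/2-1/p|}$.
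\end{proof}

\section{Main Results}\label{Main}

We can now prove \eqref{law}.

\begin{theorem}\label{main}
Let $\kappa$ be an elliptic or perturbed kernel of order $\beta>d$. There are constants $c,C,C'>0$, depending only on $\M$ and $\kappa$, with the following properties.
\begin{enumerate}
\item[(i)] For every set of centers and every $1\le p\le\infty$,
\[
\|T_\Xi\|_p\le C\rho_0^{\,d|1/2-1/p|}\le C'\rho^{\,d|1/2-1/p|}.
\]
\item[(ii)] If $d\ge2$, then for every $t\ge2$ and $0<R\le r_0$ there is a set $\Xi$ with $h\le R$ and $\rho\le t$ such that
\[
\|T_\Xi\|_p\ge c\,t^{d|1/2-1/p|}\qquad\text{for all }1\le p\le\infty .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r:=\min(h,\inf_xq_k(x))$, so that $1\le h/r\le\rho_0$. By Propositions~\ref{nik} and~\ref{local},
\[
\|T_\Xi f\|_\infty\le C\|T_\Xi f\|_{[r]}\le C(h/r)^{d/2}\|T_\Xi f\|_{[h]}\le C\rho_0^{d/2}\|f\|_\infty .
\]
Since $\|T_\Xi\|_2=1$, part (i) follows from the Riesz--Thorin theorem, duality and \eqref{ratios}.

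For $t\ge8(n+1)$, part (ii) is Proposition~\ref{cluster} with $a=4R/t$. For smaller $t$, take the set $\Xi_0$ of that proposition. It has $\rho\le2$, and a nonzero projector has norm at least $1$.
\end{proof}

\begin{theorem}\label{maingraded}
Let $\kappa$ be a differential kernel, for instance $\kappa_{m,\M}$. There are $\epsilon>0$ and $C$, depending only on $\M$ and $\kappa$, such that for every set of centers,
\[
\|T_\Xi\|_p\le C\rho_\epsilon^{\,d|1/2-1/p|},\qquad1\le p\le\infty .
\]
For $d\ge2$ the exponent cannot be lowered. If $d\ge2$, $p\ne2$ and $\sin\frac\pi{2N}<\epsilon<1$ for some integer $2\le N<\beta-d/2$, then $\|T_\Xi\|_p$ is unbounded on a family of sets with bounded $\rho_\epsilon$.
\end{theorem}
\begin{proof}
The bound follows from Proposition~\ref{graded} by interpolation and duality. The exponent is optimal by Theorem~\ref{main}(ii) and \eqref{ratios}. The last assertion is Proposition~\ref{fast}.
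\end{proof}

For $\kappa_{m,\M}$ with $d\ge2$ one always has $2m-d/2>2$. So some restriction on $\epsilon$ is necessary for all of these kernels, and on a fixed manifold an admissible $\epsilon$ must be $O(1/m)$.

\begin{corollary}\label{deboor}
Let $\kappa=\kappa_{m,\M}$ and $p\ne2$. Then $\sup_\Xi\|T_\Xi\|_p<\infty$ if and only if $d=1$. For $d\ge2$, the supremum is already infinite over sets of one fixed cardinality.
\end{corollary}
\begin{proof}
For $d\ge2$, let $a\to0$ in Proposition~\ref{cluster}. The case $d=1$ reduces to Shadrin's theorem; see Lemma~\ref{circle}.
\end{proof}

\subsection{Example: spherical basis functions}

Let $\kappa=\phi_\beta$. By \cite[Theorem 6.8]{MNPW}, as quoted in \cite[Section 5.1]{HNSW}, the $L_p$ distance from $f$ to $S(\phi_\beta,\Xi)$ is at most $C\rho^dh^\beta\|f\|_{H^p_\beta}$, where $\|f\|_{H^p_\beta}=\|L^\beta f\|_p$. For small $h$, apply this to a maximal $h$-separated subset of $\Xi$, which has mesh norm at most $2h$ and mesh ratio at most $4$. Theorem~\ref{main} and Lebesgue's inequality then give
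\[
\|f-T_\Xi f\|_p\le C_p\,\rho_0^{\,d|1/2-1/p|}h^\beta\|f\|_{H^p_\beta},\qquad1\le p\le\infty .
\]
Thus least squares approximation by these kernels has the stability and the order of convergence predicted in \cite[Section 6]{HNSW}. We make no assertion about the decay of their Lagrange functions, from which that prediction was derived.

\subsection{Example: surface splines}

Let $\kappa$ be elliptic, and let $\Pi$ be spanned by finitely many eigenfunctions of $A$. Let $T_\Xi^\Pi$ be the orthogonal projector onto
\[
S^\Pi:=\Pi+\Bigl\{\sum_{\xi\in\Xi}a_\xi\kappa(\cdot,\xi):\sum_{\xi\in\Xi}a_\xi P(\xi)=0\text{ for all }P\in\Pi\Bigr\}.
\]
The spaces generated by the polyharmonic kernels of \cite{HNW2} have this form. Indeed, off $\Pi$ the eigenfunction coefficients of such a kernel are the reciprocals of the eigenvalues of a polynomial in $\Delta$ of degree $m>d/2$. Its coefficients on $\Pi$ can be set equal to $1$ without changing $S^\Pi$, and the kernel is then elliptic.

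\begin{corollary}
There is $h_*>0$ such that Theorem~\ref{main} holds for $T^\Pi_\Xi$ when $h\le h_*$ in {\rm(i)} and $R\le h_*$ in {\rm(ii)}. The constants now depend also on $\Pi$.
\end{corollary}
\begin{proof}
Write $S=S(\kappa,\Xi)$ and $T=T_\Xi$, and let $\pr_W$ be the orthogonal projector onto a subspace $W$. For $s=\sum a_\xi\kappa(\cdot,\xi)$ we have $\sum a_\xi P(\xi)=\langle s,AP\rangle$, and $A\Pi=\Pi$. This gives the orthogonal sums $S^\Pi=\Pi\oplus(S\cap\Pi^\perp)$ and $S=T\Pi\oplus(S\cap\Pi^\perp)$. Hence
\[
T^\Pi_\Xi=T+\pr_\Pi-\pr_{T\Pi}.
\]
For $P\in\Pi$, write $P-TP=Ag$ with $g\in Z_\Xi$. Then $\|Ag\|_2^2=\langle AP,g\rangle$, so \eqref{zeros} gives $\|P-TP\|_2\le Ch^\beta\|P\|_2$. For small $h$ this has two consequences.

First, $\pr_{T\Pi}f=TP$ for some $P\in\Pi$ with $\|P\|_\infty\le C\|P\|_2\le C\|f\|_2$. Thus $\|T^\Pi_\Xi\|_\infty\le C\|T\|_\infty$, and (i) follows by interpolation and duality.

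Second, $\|\pr_\Pi-\pr_{T\Pi}\|_2\le Ch^\beta$. For the sets of Proposition~\ref{cluster}, replacing $T$ by $T^\Pi_\Xi$ therefore changes the left side of \eqref{pair} by at most $CR^\beta(aR)^{-\sigma}$. So \eqref{pair} persists, with half the constant, when $R$ is small. This gives (ii).
\end{proof}

\section{Conclusion}\label{concl}

For $d\ge2$, Theorem~\ref{main} settles the dependence on the mesh ratio up to constants. Three related questions are not answered here. We do not know the largest admissible $\epsilon$ in Theorem~\ref{maingraded}. That theorem uses the locality of $A$, and we have no version of it for nonlocal operators. Finally, our lower bound needs a second direction, so it does not determine the growth of $\|T_\Xi\|_p$ for kernels of fractional order on the circle.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{zonal}]
For $\|\cdot\|_p$ the first assertion is Young's inequality. Let $b_r$ be the zonal kernel equal to $r^{-d}$ when $\dist(x,y)<r$ and to $0$ otherwise, so that $\|f\|_{[r]}^2=\|b_r*|f|^2\|_\infty$. By Cauchy--Schwarz, $|\psi*f|^2\le\|\psi\|_1\,|\psi|*|f|^2$. Zonal convolutions commute, so
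\[
b_r*|\psi*f|^2\le\|\psi\|_1\,|\psi|*\bigl(b_r*|f|^2\bigr)\le\|\psi\|_1^2\|f\|_{[r]}^2 .
\]
This proves the first assertion and bounds $U$. Now write $\psi=\psi'+\psi''$, with $\|\psi'\|_1\le1/2$ and $\psi''$ a zonal polynomial. Denote the corresponding convolution operators by $\Psi'$ and $\Psi''$. Then $U^{-1}=(I+\Psi')^{-1}(I-\Psi''U^{-1})$. The first factor has norm at most $2$ by the Neumann series, and $\Psi''U^{-1}$ is convolution with a fixed zonal polynomial.
\end{proof}

The last lemma is included to complete Corollary~\ref{deboor}. It is a simple perturbation of Shadrin's theorem; for results of this type see Keryan and Passenbrunner \cite{KP}.

\begin{lemma}\label{circle}
If $d=1$ and $\kappa=\kappa_{m,\M}$, then $\|T_\Xi\|_p\le C$ for all $\Xi$ and $p$.
\end{lemma}
\begin{proof}
Here $\M$ is a circle and $A=\sum_{j=0}^m(-\partial^2)^j$. Put $\Lambda:=(-\partial^2)^m$. The orthogonal projector $\mathcal P$ onto periodic splines of order $2m$ with knots $\Xi$ is bounded on $L_\infty$ by a constant depending only on $m$ \cite{Sh,Pa}. (If there are fewer than $2m$ knots, pass to a finite cover of the circle.)

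Let $\|f\|_\infty\le1$, $s=T_\Xi f$ and $f-s=Au$ with $u\in Z_\Xi$. Then $\|s\|_2+\|u\|_{H^{2m}}\le C$. The measure $As$ has total mass $\langle s,1\rangle$. Fix $\xi_0\in\Xi$, and let $s_0$ be the solution with mean zero of $\Lambda s_0=As-\langle s,1\rangle\delta_{\xi_0}$. It is a periodic spline. Since
\[
\Lambda(s-s_0)=(\Lambda-A)s+\langle s,1\rangle\delta_{\xi_0}
\]
is bounded in $H^{1-2m}$, the difference $s-s_0$ is bounded in $H^1\subset L_\infty$. So is $(A-\Lambda)u$. Finally, $\Lambda u$ is orthogonal to the splines, because $u$ vanishes at the knots. Hence
\[
s_0=\mathcal P\bigl(f-(s-s_0)-(A-\Lambda)u\bigr),
\]
and $\|s\|_\infty\le C$. Interpolation and duality give the other values of $p$.
\end{proof}

\end{document}
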